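\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1:}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On Sharing a Secret with an Evolving Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evolving secret sharing, introduced by Komargodski, Naor and Yogev \cite{KNY16}, serves an unbounded stream of parties without ever revising a share. A central example is evolving majority, where a set may recover the secret if at some moment it held a majority of the parties then present. Komargodski and Paskin-Cherniavsky \cite{KP17} realized this, and every other nondecreasing sequence of thresholds, by giving the $t^{th}$ party $\mathcal{O}(t^4\log t)$ bits for each bit of the secret. Our main result is a perfectly correct and perfectly private scheme for every such sequence in which the $t^{th}$ share of an $\ell$-bit secret has expected length at most $\ell+8t+9$. Each share is one rounded Newton basis coefficient. The analysis rests on a stable form of the online uncertainty principle that Narayanan and Weidner \cite{NW20} used to decode tree codes. For shares of fixed length, the model of the earlier work, we lower the exponent from $4$ to $4/3+\epsilon$. The optimal share size for one-bit secrets remains open.
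\end{abstract}

\section{Introduction}
\subsection{Evolving Secret Sharing}
A secret sharing scheme hands a share to each party so that qualified sets of parties can recover a secret, while other sets learn nothing about it. The scheme is \textit{evolving} \cite{KNY16} if the parties $1,2,3,\ldots$ arrive one at a time, their number is unbounded, and a share never changes once issued. Its cost is the length of the $t^{th}$ share as a function of $t$.

As the population grows, it is natural to let the quorum grow with it. Fix thresholds $k_1\le k_2\le\cdots$ and call a set qualified if, for some $t$, it contains at least $k_t$ of the first $t$ parties. These are the \textit{dynamic threshold} access structures, and $k_t=\lfloor t/2\rfloor+1$ gives evolving majority. Komargodski, Naor and Yogev asked for an efficient scheme for it. Komargodski and Paskin-Cherniavsky \cite{KP17} gave one with $\mathcal{O}(t^4\log t)$ bits per bit of the secret, and Xing and Yuan \cite{XY24} removed the logarithm. To our knowledge, lowering the exponent $4$ has remained open.

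If the final number $n$ of parties is known, one Shamir scheme \cite{Sha79} for each prefix gives shares of $\mathcal{O}(n\log n)$ bits. The problem we take up is whether shares of roughly linear size are still possible when the future is unbounded. We show that they are, provided the length of a share may be a random variable with an exponential tail.

\subsection{Tree Codes and Online Uncertainty}
The Newton coefficients of a sequence $(z_0,z_1,\ldots)$ are
\[
a_d=\sum_{c=0}^{d}(-1)^{d-c}\binom{d}{c}z_c .
\]
This transformation is online, in that $a_d$ involves only $z_0,\ldots,z_d$. Cohen, Haeupler and Schulman \cite{CHS18} built tree codes on its additive uncertainty: if $z_0\neq0$, then fewer than $n$ of the $2n$ numbers $z_0,a_0,\ldots,z_{n-1},a_{n-1}$ vanish. Narayanan and Weidner \cite{NW20} turned this into a decoder. Having located enough correct entries, their algorithm waits for the first moment at which the equations catch up with the unknowns and then solves for $z_0$. They also showed that uncertainty persists when the lattice paths behind the binomials are given suitable weights, and they bounded the precision to which the resulting coefficients must be kept.

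We start from the observation that their condition for recovering $z_0$ is a dynamic threshold. This suggests taking $z_0$ as the secret and the entries of the encoding as shares. There are two obstacles. The precision in \cite{NW20} grows with the length of the code, whereas an early party receives a finite share that must serve forever. Privacy also asks for more than an underdetermined linear system, since the shares must have exactly the same distribution under every secret.

\subsection{Sharing by Rounded Newton Coefficients}
Our dealer draws real numbers $r_0,r_1,\ldots$, where $r_0$ is an integer congruent to the secret modulo $2^\ell$. Party $t$ receives a rounding of $H_r(k_t-1,t)$, where
\begin{equation}\label{eq:H}
H_r(d,t):=\sum_{c=0}^{d}(-1)^{d-c}\binom{d}{c}\binom{t+c}{c}r_c
\end{equation}
is the $d^{th}$ Newton coefficient of the reweighted sequence $\binom{t+c}{c}r_c$. This array obeys Pascal's rule with positive weights. We use the positivity to prove two bounds that do not depend on how many parties are still to come.

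\runin{Qualified Sets Tolerate Rounding} A qualified set determines $r_0$ even if the value of each member $t$ is perturbed by $2^{-\mathcal{O}(t)}$. The precision required of a party depends only on its own arrival time and threshold.

\runin{Unqualified Sets Miss a Bounded Direction} For every unqualified set there is a sequence $\kappa$ with $\kappa_0=1$ and all $|\kappa_c|\le1$ such that moving $r$ along $\kappa$ changes none of the set's values.

\runin{From Bounded Directions to Perfect Privacy} We draw the $r_c$ from laws whose Fourier transforms have small support. By Poisson summation, such noise hides $r_0$ modulo $2^\ell$ exactly, along all bounded directions at once.

\begin{theorem}\label{thm:main}
For every nondecreasing sequence of thresholds and every $\ell\ge1$, the algorithm in \S~\ref{sec:alg} is a perfectly correct and perfectly private evolving scheme for $\ell$-bit secrets. The $t^{th}$ share has expected length at most $\ell+8t+9$. For every $\lambda\ge0$, with probability at least $1-2^{-\lambda}$, the $t^{th}$ share has length at most $\ell+8t+7+\lambda$ for all $t$ simultaneously. The dealer needs to learn $k_t$ only when party $t$ arrives.
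\end{theorem}

The coefficient of $\ell$ is optimal, since the share of any member of a minimal qualified set has entropy at least $\ell$ \cite{KGH83}.

\subsection{Shares of Fixed Length}
The bounds of \cite{KP17,XY24} are for shares whose length is fixed in advance. Truncating our shares gives fixed length $\ell+\mathcal{O}(t)+\lambda$, at the price of an error $\mathcal{O}(2^{-\lambda})$ in either correctness or privacy (Remark~\ref{rmk:truncate}). To keep both perfect, we replace the reals by Laurent series in $1/q$. As with the $q$-binomial matrices of \cite{NW20}, each relevant determinant then has a single term of top degree. This gives a scheme with a quadratic additive overhead. Applying it only to blocks of $t^{2/3}$ parties, and joining the blocks by Shamir schemes, lowers the exponent further.

\begin{theorem}\label{thm:fixed}
For every nondecreasing sequence of thresholds there are perfectly correct, perfectly private, $\F_2$-linear evolving schemes for $\ell$-bit secrets in which the $t^{th}$ share has fixed length
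\begin{enumerate}[(a)]
\item at most $\ell+t^2$;
\item $\mathcal{O}_\epsilon(\ell\, t^{4/3+\epsilon})$, for any fixed $\epsilon>0$.
\end{enumerate}
\end{theorem}

Thus we fall short of linear size when fixed length and zero error are both required. We also prove no new lower bound. For one-bit secrets, the best lower bound we know is logarithmic in $t$ \cite{KNY16}.

\subsection{Related Work}
Shorter shares for dynamic thresholds were previously obtained by changing the problem. Beimel and Othman \cite{BO18,BO20} leave a gap between the privacy and reconstruction thresholds. Alon et~al.\ \cite{ABBOP24} improve the exponent when $k_t$ is close to $t$. Francati and Venturi \cite{FV24} and Francati, Giammusso and Venturi \cite{FGV26} work with computational privacy, the latter reaching polylogarithmic share size. General evolving access structures require exponential shares, as shown by Mazor \cite{Maz23}.

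For a known number of parties, dynamic thresholds are hierarchical thresholds. Brickell \cite{Bri89} realizes them over large fields using truncated polynomials, which we reuse in \S~\ref{sec:laurent}. Tassa \cite{Tas07} uses Birkhoff interpolation, and our argument in \S~\ref{sec:stable} is a discrete, quantitative version of the Rolle argument from that subject \cite{AS69}. Cheng et~al.\ \cite{CCLY24} let the precision of a share grow with $t$, for a constant threshold. Vatedka, Kashyap and Thangaraj \cite{VKT15} obtain perfect secrecy at a relay from compactly supported characteristic functions, and we borrow this device. Passing the shares of virtual parties on to later arrivals comes from \cite{KNY16}. Decoding shifted sums one coefficient at a time is familiar from zigzag decodable codes \cite{SG13}, and matrices of powers of one indeterminate appear in the tree codes of Pudl\'ak \cite{Pud16} and Yankovitz \cite{Yan25}. The recent asymptotically good tree codes of Dittmer and Ostrovsky \cite{DO26} and Wang \cite{Wan26} guarantee a constant relative distance, whereas a threshold needs an exact count.

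\subsection{Organization}
\S~\ref{sec:prelim} defines the model. \S~\ref{sec:stable} proves the stable uncertainty principle, and \S~\ref{sec:alg} derives Theorem~\ref{thm:main} from it. \S~\ref{sec:laurent} develops the Laurent series variant and proves Theorem~\ref{thm:fixed}(a). \S~\ref{sec:reduction} joins blocks to prove Theorem~\ref{thm:fixed}(b).

\section{Dynamic Thresholds}\label{sec:prelim}
We write $[t]:=\{1,\ldots,t\}$ and $(m,M]:=\{m+1,\ldots,M\}$. Logarithms are to base $2$.

\begin{definition}
(\textit{Dynamic Thresholds}) Let $k_1\le k_2\le\cdots$ be positive integers. A finite set $A$ of positive integers is qualified if $|A\cap[t]|\ge k_t$ for some $t$, and unqualified otherwise.
\end{definition}

\begin{definition}
(\textit{Evolving Schemes}) An evolving scheme is a randomized procedure that takes a secret $s\in\{0,\ldots,2^\ell-1\}$ and outputs binary strings $S_1,S_2,\ldots$ in order. It is
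\begin{itemize}
\item perfectly correct if for every qualified $A$, some function of $(S_t)_{t\in A}$ equals $s$ with probability $1$, whatever the value of $s$;
\item perfectly private if for every unqualified $A$, the distribution of $(S_t)_{t\in A}$, lengths included, is the same for all $s$.
\end{itemize}
\end{definition}

\runin{Normalizing the thresholds} Put $k'_0:=1$ and $k'_t:=\min\{k_t,k'_{t-1}+1\}$. This sequence is nondecreasing and can be computed online. It defines the same qualified sets. One direction follows from $k'_t\le k_t$. For the other, let $t$ be least with $|A\cap[t]|\ge k'_t$. Then $k'_t\le|A\cap[t-1]|+1\le k'_{t-1}$, which forces $k'_t=k_t$. We therefore assume from now on that
\[
k_{t+1}\le k_t+1\qquad\text{and}\qquad d_t:=k_t-1\le t .
\]
We call $d_t$ the \textit{level} of party $t$.

Since the thresholds are nondecreasing, $A=\{a_1<\cdots<a_n\}$ is qualified if and only if $k_{a_i}\le i$ for some $i$. Hence
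\begin{align}
A\text{ unqualified}&\ \Longrightarrow\ d_{a_i}\ge i\text{ for all }i,\label{eq:unq}\\
A\text{ minimal qualified}&\ \Longrightarrow\ d_{a_i}\ge i\text{ for all }i<n,\text{ and }d_{a_n}=n-1.\label{eq:qual}
\end{align}

\section{Stable Online Uncertainty}\label{sec:stable}
In this section we study the array \eqref{eq:H}, for a real sequence $r$ and integers $d,t\ge0$. A reader interested only in the scheme may take Theorem~\ref{thm:stable} on trust and move to \S~\ref{sec:alg}.

\subsection{A Weighted Pascal Array}
\begin{lemma}\label{lem:pascal}
The array $H_r$ is linear in $r$ and has the following properties.
\begin{enumerate}[(a)]
\item $H_r(0,t)=r_0$. In general, $H_r(d,t)$ is a polynomial in $t$ of degree at most $d$, and its coefficient of $t^d$ is $r_d/d!$.
\item For $d,t\ge1$, \quad $t\,H_r(d,t)=(t+d)\,H_r(d,t-1)+d\,H_r(d-1,t-1)$.
\item For the all ones sequence $\mathbf 1$, \quad $H_{\mathbf 1}(d,t)=\binom{t}{d}$.
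\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate. For (b), the identity $t\binom{t+c}{c}=(t+c)\binom{t-1+c}{c}$ gives
\[
tH_r(d,t)-(t+d)H_r(d,t-1)=\sum_{c=0}^{d}(-1)^{d-1-c}(d-c)\binom dc\binom{t-1+c}{c}r_c,
\]
and $(d-c)\binom dc=d\binom{d-1}{c}$. For (c), note that $\binom{t+c}{c}$ is the coefficient of $X^t$ in $(1+X)^{t+c}$. By the binomial theorem, $H_{\mathbf 1}(d,t)$ is the coefficient of $X^t$ in $(1+X)^tX^d$.
\end{proof}

The error we can tolerate in the entry $(d,t)$ will be
\[
\theta(d,t):=2^{-d}\binom{t+d+1}{d}^{-1}.
\]
Note that $\theta(0,t)=1$ and that $\theta$ is nonincreasing in $t$. For $d,u\ge1$, the identity $\binom{u+d}{d}=\frac{u+d}{d}\binom{u+d-1}{d-1}$ gives $(u+d)\,\theta(d,u-1)=\frac d2\,\theta(d-1,u-1)$. Consequently
\begin{equation}\label{eq:theta}
u\,\theta(d,u)+(u+d)\,\theta(d,u-1)\le d\,\theta(d-1,u-1).
\end{equation}

\subsection{Descent by Alternation}
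Small entries act like zeros, and between two zeros at one level there is a zero at the level below. The next lemma makes this precise.

\begin{lemma}\label{lem:descent}
Let $\gamma\ge0$. Let $0\le a_1<\cdots<a_n$ and $0\le e_1\le\cdots\le e_n=D$ be integers with
\[
|H_r(e_i,a_i)|\le\gamma\,\theta(e_i,a_i)\quad\text{for all }i\in[n].
\]
Put $m_d:=|\{i\mid e_i\ge d\}|-(D-d)$. Let $0\le D_0\le D$, and suppose that $m_d\ge1$ for $D_0\le d\le D$. Then there are integers $0\le z_{D_0}<\cdots<z_D$ with $H_r(d,z_d)\ge-\gamma\,\theta(d,z_d)$ for $D_0\le d\le D$.
\end{lemma}
\begin{proof}
Call a sequence of integers $t_1>\cdots>t_m\ge0$ an \textit{alternation} at level $d$, with head $t_1$, if
\[
(-1)^{i-1}H_r(d,t_i)\ge-\gamma\,\theta(d,t_i)\quad\text{for all }i\in[m].
\]
We first show that an alternation at level $d\ge1$ yields an alternation $t'_1>\cdots>t'_{m-1}$ at level $d-1$ with $t_{i+1}\le t'_i<t_i$. Fix $i<m$ and put $\sigma:=(-1)^{i-1}$. Let $u$ be the least integer in $(t_{i+1},t_i]$ with $\sigma H_r(d,u)\ge-\gamma\theta(d,u)$. It exists because $t_i$ has this property. Then $\sigma H_r(d,u-1)\le\gamma\theta(d,u-1)$, either because $u-1=t_{i+1}$ or by the minimality of $u$. By Lemma~\ref{lem:pascal}(b) and \eqref{eq:theta},
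\[
d\,\sigma H_r(d-1,u-1)=u\,\sigma H_r(d,u)-(u+d)\,\sigma H_r(d,u-1)\ge-\gamma\,d\,\theta(d-1,u-1).
\]
So we may take $t'_i:=u-1$.

For $d=D,D-1,\ldots,D_0$ we now build an alternation at level $d$ of length $m_d$, all of whose points are at least $\min\{a_i\mid e_i\ge d\}$. A point $a_i$ satisfies the defining inequality at level $e_i$ with either sign. At level $D$, we therefore list the $a_i$ with $e_i=D$ in decreasing order. To pass from level $d$ to level $d-1$, apply the previous paragraph and append the $a_i$ with $e_i=d-1$ in decreasing order. These are smaller than all points of the level $d$ alternation, since the $e_i$ are nondecreasing. The new length is $m_d-1+|\{i\mid e_i=d-1\}|=m_{d-1}$, and the new head is smaller than the old one. Take $z_d$ to be the head at level $d$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $D\ge1$. Let $0\le a_1<\cdots<a_D$ and $e_1\le\cdots\le e_D=D$ be integers with $e_i\ge i$. If $H_r(e_i,a_i)=0$ for all $i\in[D]$, then $|r_d|\le|r_0|$ for all $d\le D$.
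\end{lemma}
\begin{proof}
For $1\le d\le D$, at least $D-d+1$ of the $e_i$ are at least $d$, so $m_d\ge1$. Lemma~\ref{lem:descent} with $\gamma=0$ gives $z_1<\cdots<z_D$ with $H_r(d,z_d)\ge0$. Put $z_0:=0$ and let $G$ be the array of the sequence $r+|r_0|\mathbf 1$. By Lemma~\ref{lem:pascal}(c),
\[
G(d,t)=H_r(d,t)+|r_0|\binom td .
\]
We claim that $G(d,t)\ge0$ whenever $t\ge z_d$. This holds for $d=0$ and for $t=z_d$. For $d\ge1$ and $t>z_d$ it follows by induction from Lemma~\ref{lem:pascal}(b), because $t-1\ge z_d\ge z_{d-1}$.

Letting $t\to\infty$, Lemma~\ref{lem:pascal}(a) gives $r_d+|r_0|\ge0$. The same argument applied to $-r$ gives $r_d\le|r_0|$.
\end{proof}

\subsection{From Alternation to Uncertainty}
\noindent\textbf{Qualified sets:} Let $A=\{a_1<\cdots<a_{D+1}\}$ be a minimal qualified set and put $e_i:=d_{a_i}$. By \eqref{eq:qual}, $e_{D+1}=D$ and $e_i\ge i-1$ for all $i$, so $m_d\ge1$ for $0\le d\le D$. If $|H_r(e_i,a_i)|\le\gamma\theta(e_i,a_i)$ for all $i$, then Lemma~\ref{lem:descent} at level $0$ gives $r_0\ge-\gamma$. Applying this to $-r$ as well gives $|r_0|\le\gamma$.

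If all $D+1$ entries vanish, it follows that $r_0=0$. When $D\ge1$, the first $D$ members satisfy the hypotheses of Lemma~\ref{lem:growth} by \eqref{eq:qual}, so $r_1=\cdots=r_D=0$ too.

\runin{Unqualified sets} Let $A=\{a_1<\cdots<a_n\}$ be nonempty and unqualified. Put $e_i:=d_{a_i}$ and $D:=e_n$. By \eqref{eq:unq}, $e_i\ge i$, and in particular $D\ge n$. Append $D-n$ arbitrary positions beyond $a_n$, each with $e_i:=D$. The $D$ equations $H_\kappa(e_i,a_i)=0$ have a nonzero solution $(\kappa_0,\ldots,\kappa_D)$. Lemma~\ref{lem:growth} gives $|\kappa_d|\le|\kappa_0|$ for all $d$, so we may scale to $\kappa_0=1$. We have proven the following.

\begin{theorem}\label{thm:stable}
\leavevmode
\begin{enumerate}[(a)]
\item If $A$ is a minimal qualified set of size $D+1$, then the map $(r_0,\ldots,r_D)\mapsto(H_r(d_t,t))_{t\in A}$ is invertible, and
\[
|r_0|\le\max_{t\in A}\frac{|H_r(d_t,t)|}{\theta(d_t,t)}.
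\]
\item If $A$ is a nonempty unqualified set whose largest level is $D$, then there is $\kappa\in[-1,1]^{D+1}$ with $\kappa_0=1$ and $H_\kappa(d_t,t)=0$ for all $t\in A$.
\end{enumerate}
\end{theorem}

\section{The Sharing Algorithm}\label{sec:alg}
\subsection{Parameters and Description}
We use the Fej\'er density $\varphi(x):=\left(\frac{\sin\pi x}{\pi x}\right)^2$ and its dilates $\varphi_w(x):=\varphi(x/w)/w$. Writing $y_+:=\max\{y,0\}$, they satisfy
\begin{equation}\label{eq:fejer}
\int_\R\varphi_w(x)e^{2\pi i\xi x}\,dx=(1-w|\xi|)_+ .
\end{equation}

\runin{Input} A secret $s\in\{0,\ldots,2^\ell-1\}$, and the threshold $k_t$ at time $t$.

\runin{Parameters} $N:=2^\ell$, and $w_c:=2^{c+2}N$ for $c\ge0$.

\runin{Algorithm} Draw $r_0,r_1,\ldots$ independently, each when first needed. The number $r_0$ takes each value $x\in s+N\Z$ with probability $N\varphi_{w_0}(x)$. For $c\ge1$, the number $r_c$ has density $\varphi_{w_c}$.

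\runin{Output} Party $t$ receives the sign and the binary digits of the integer
\[
S_t:=\left\lfloor\frac{4\,H_r(d_t,t)}{\theta(d_t,t)}\right\rfloor .
\]

The case $\xi=0$ of the next lemma shows that the probabilities defining $r_0$ sum to $1$.

\begin{lemma}\label{lem:poisson}
For every $s$ and every real $\xi$ with $|\xi|\le1/(2N)$,
\[
\sum_{x\in s+N\Z}N\varphi_{w_0}(x)\,e^{2\pi i\xi x}=(1-w_0|\xi|)_+ .
\]
\end{lemma}
\begin{proof}
The function $f(x):=\varphi_{w_0}(x)e^{2\pi i\xi x}$ is continuous and $\mathcal{O}(x^{-2})$. Its Fourier transform $\hat f(\eta)=(1-w_0|\eta-\xi|)_+$ has compact support. Poisson summation therefore applies pointwise, and the left side equals $\sum_{j\in\Z}\hat f(j/N)e^{2\pi ijs/N}$. For $j\ne0$ we have $|j/N-\xi|\ge1/(2N)>1/w_0$, so only the term $j=0$ remains.
\end{proof}

\subsection{Correctness}
It suffices to consider a minimal qualified set $A$. By Theorem~\ref{thm:stable}(a), its members can solve the rational linear system
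\[
H_{r'}(d_t,t)=S_t\,\theta(d_t,t)/4\qquad(t\in A)
\]
for $r'$. Then $|H_{r-r'}(d_t,t)|\le\theta(d_t,t)/4$ for all $t\in A$, so the same theorem gives $|r_0-r'_0|\le1/4$. Rounding $r'_0$ to the nearest integer yields $r_0$, and reducing modulo $N$ yields $s$.

\subsection{Privacy}
Let $A$ be nonempty and unqualified, and take $D$ and $\kappa$ from Theorem~\ref{thm:stable}(b). Put $\tilde r_c:=r_c-\kappa_cr_0$, so that $\tilde r_0=0$. For $t\in A$ we have $H_r(d_t,t)=H_{\tilde r}(d_t,t)$. The shares of $A$ are thus a function of $(\tilde r_1,\ldots,\tilde r_D)$. By independence and \eqref{eq:fejer}, the characteristic function of this vector is
\[
\E\exp\Big(2\pi i\sum_{c=1}^D\xi_c\tilde r_c\Big)=\prod_{c=1}^D(1-w_c|\xi_c|)_+\ \cdot\ \E\exp\Big(-2\pi i\,r_0\sum_{c=1}^D\kappa_c\xi_c\Big).
\]
The product vanishes unless $|\xi_c|\le1/w_c$ for all $c$. In that case $|\sum_c\kappa_c\xi_c|\le\sum_{c\ge1}1/w_c=1/(4N)$, and by Lemma~\ref{lem:poisson} the last expectation does not depend on $s$. So the law of $(\tilde r_1,\ldots,\tilde r_D)$ is the same for every secret.

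\subsection{Share Size Bounds}
We have $\varphi_w(y)\le w/(\pi^2y^2)$. For $x\ge1$ and $c\ge1$, integrating gives $\Pr[|r_c|>xw_c]\le2/(\pi^2x)$. For $c=0$, bounding each tail of the sum by its first term plus an integral gives
\[
\Pr[|r_0|>xw_0]\le\frac{2}{\pi^2}\Big(\frac1{4x^2}+\frac1x\Big).
\]
Both bounds are less than $1/(2x)$. Put $Z:=\max\{1,\ \sup_c|r_c|/(2^cw_c)\}$. A union bound over $c$ gives $\Pr[Z>x]\le1/x$ for $x\ge1$. Hence $\Lambda:=\log Z$ satisfies $\Pr[\Lambda>\lambda]\le2^{-\lambda}$ and $\E\Lambda\le1/\ln2<2$.

Since $|r_c|\le4^{c+1}NZ$, we have
\[
|H_r(d,t)|\le4NZ\binom{t+d}{d}\sum_{c=0}^d\binom dc4^c=4NZ\,5^d\binom{t+d}{d}.
\]
With $d=d_t$, it follows that $|S_t|\le R+1$, where $R:=16NZ\,10^d\binom{t+d+1}{d}^2$. The sign and digits of $S_t$ take at most $\log R+3$ bits. We summarize.

\begin{theorem}\label{thm:precise}
The above scheme is perfectly correct and perfectly private. For every secret there is a random variable $\Lambda\ge0$ with $\Pr[\Lambda>\lambda]\le2^{-\lambda}$ such that, for all $t$, the length of $S_t$ is at most
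\[
\ell+2\log\binom{t+d_t+1}{d_t}+4d_t+7+\Lambda .
\]
\end{theorem}

As $d_t\le t$, the binomial is at most $\binom{2t+1}{t}\le4^t$, and Theorem~\ref{thm:main} follows. For slowly growing thresholds the bound is $\ell+\mathcal{O}(k_t\log(t+1))+\Lambda$.

\begin{remark}
The dealer can produce $S_t$ exactly in expected time polynomial in $t$ and $\ell$, by generating digits on demand. Draw each $r_c$ by rejection from a proposal that puts mass $\Theta(1/(1+j^2))$ on the point $s+jN$ when $c=0$, and uniformly on the real interval $[jw_c,(j+1)w_c)$ otherwise. The acceptance probability is efficiently computable and uniformly Lipschitz on each interval. So the number of digits read before a decision has an exponential tail, and the unread digits remain uniform. The dealer then reads further digits until the floor defining $S_t$ is determined. For $d_t\ge1$, the argument of the floor is uniform modulo $1$, by \eqref{eq:fejer} applied to its term in $r_{d_t}$. So the number of extra digits also has an exponential tail.
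\end{remark}

\begin{remark}\label{rmk:truncate}
Replace every share longer than $\ell+8t+7+\lambda$ bits by a failure symbol. This keeps privacy perfect, and all qualified sets succeed except with probability $2^{-\lambda}$. Alternatively, condition each $r_c$ on $|r_c|\le2^{c+\lambda}w_c$. This keeps correctness perfect, and the views of an unqualified set under two secrets are within statistical distance $2^{1-\lambda}$.
\end{remark}

\section{Secret Sharing from Laurent Series}\label{sec:laurent}
Fej\'er noise is unbounded, which is why the shares above vary in length. Laurent series of bounded degree form an additive group, so for them bounded uniform noise suffices.

\subsection{Truncated $q$-Vandermonde Matrices}
Let $\F$ be a finite field of characteristic $2$. We work in the field of formal series $f=\sum_{i\le i_0}f_iq^i$ over $\F$. The degree of $f$ is the largest $i$ with $f_i\ne0$, and $\lfloor f\rfloor:=\sum_{i\ge0}f_iq^i$ is its polynomial part. A \textit{uniform} series of degree less than $L$ has independent uniform coefficients at all $i<L$. Every share below uses only finitely many of these coefficients.

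\begin{lemma}\label{lem:vandermonde}
Let $1\le u_1<\cdots<u_n$, $z\ge0$ and $e_1,\ldots,e_n$ be integers with $e_i\ge z+i-1$. For $c\ge0$, let $V_c$ be the column whose $i^{th}$ entry is $q^{u_ic}$ if $c\le e_i$, and $0$ otherwise. Then $P:=[V_z\ \cdots\ V_{z+n-1}]$ is invertible and the entries of $P^{-1}$ have degree at most $0$. For $0\le c<z$, the entries of $P^{-1}V_c$ have negative degree.
\end{lemma}
\begin{proof}
In the determinant with columns $c_1<\cdots<c_n$, a permutation $\pi$ contributes either $0$ or $q^{\sum_iu_ic_{\pi(i)}}$. By the rearrangement inequality, the identity is the unique maximizer of this exponent. For $P$ its term is nonzero, so $\det P$ has degree $\Delta:=\sum_iu_i(z+i-1)$.

A term of a cofactor of $P$ extends to a permutation without lowering its exponent, so cofactors have degree at most $\Delta$. Replacing a column of $P$ by $V_c$ with $c<z$ lowers at least one of the sorted column indices and raises none. As all $u_i\ge1$, the resulting determinant has degree less than $\Delta$. Cramer's rule gives both claims.
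\end{proof}

\noindent\textbf{A scheme with quadratic overhead:} Take $\F=\F_2$. Let $r_0$ be the secret, written as a polynomial of degree less than $\ell$. Let $r_1,r_2,\ldots$ be independent uniform series of degree less than $\ell$. Party $t$ receives
\[
S_t:=\Big\lfloor\sum_{c=0}^{d_t}q^{tc}r_c\Big\rfloor,
\]
which takes $\ell+td_t\le\ell+t^2$ bits.

For a minimal qualified set, \eqref{eq:qual} lets us apply Lemma~\ref{lem:vandermonde} with $u_i=a_i$, $e_i=d_{a_i}$ and $z=0$. The vector $S$ of shares differs from $P(r_0,\ldots,r_{n-1})^T$ in terms of negative degree. So the first entry of $P^{-1}S$ has polynomial part $r_0$.

For an unqualified set, \eqref{eq:unq} lets us take $z=1$. Put $\kappa_0:=1$, $(\kappa_1,\ldots,\kappa_n)^T:=-P^{-1}V_0$ and $\kappa_c:=0$ for $c>n$. Adding $(s'-s)\kappa$ to $r$ changes the secret from $s$ to $s'$ and leaves the shares of the set unchanged. It shifts each $r_c$ with $c\ge1$ by a fixed series of degree less than $\ell$, which preserves its distribution. This proves Theorem~\ref{thm:fixed}(a).

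\subsection{Many Keys and One Block}\label{sec:block}
We next use the same matrices to test the thresholds in a block $(M,M+B]$ of parties, for many secrets at once. Let $m\le M$. The parties in $[m]$ take no part, and those in $(m,M]$, the \textit{middle} parties, are only counted. We are given keys $K_0,\ldots,K_m\in\F^b$, where $|\F|>M+B$. Key $K_j$ should go to the sets that would pass a threshold in the block if they had $j$ members in $[m]$. That is, a set $A$ should learn $K_j$ exactly when $j\ge\mu(A)$, where
\[
\mu(A):=\min_{t\in(M,M+B]}\big(k_t-|A\cap(m,t]|\big).
\]

\runin{Construction} Assign $K_j$ the threshold $h_j:=k_{M+1}-j$. Keys with $h_j\le0$ are given outright to the parties of the block. Each symbol of each remaining key $K_j$ is shared by an independent Shamir scheme with threshold $h_j$, among the middle parties and $B$ virtual parties $0,\ldots,B-1$. Recall that $h_j$ Shamir shares determine the symbol and all other shares, while fewer than $h_j$ shares are uniformly distributed.

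Call these $L\le(m+1)b$ Shamir schemes \textit{layers}. Number them $0,\ldots,L-1$ so that the thresholds are nonincreasing, which makes the top layer the easiest. Let $v_{c,i}$ be the share of virtual party $c$ in layer $i$. With all noise independent, put
\[
r_c:=\begin{cases}
\sum_{i=0}^{L-1}v_{c,i}\,q^i+(\text{uniform series of degree less than }0)&\text{for }0\le c<B,\\
\text{uniform series of degree less than }L&\text{for }B\le c<2B.
\end{cases}
\]
For $u\in[B]$, let $e(u):=B-1+k_{M+u}-k_{M+1}$. This is less than $2B$ by our normalization. Party $M+u$ receives $\lfloor Y_u\rfloor$, where
\[
Y_u:=\sum_{c=0}^{e(u)}q^{uc}r_c .
\]
This takes at most $L+2B^2$ symbols. A middle party receives its $L$ Shamir shares.

\runin{What a set sees} Suppose $A$ has $x$ middle parties and block members $M+u_1<\cdots<M+u_n$. Let $y$ be the largest of $0$ and the numbers $i-(k_{M+u_i}-k_{M+1})$ for $i\in[n]$, so that $0\le y\le n\le B$. The minimum defining $\mu(A)$ is attained at $M+1$ or at a member of $A$. Hence $\mu(A)=k_{M+1}-x-y$, and $j\ge\mu(A)$ if and only if $h_j\le x+y$. Call a layer \textit{open} if its threshold is at most $x+y$. The open layers are the top ones.

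Put $z:=B-y$. Then $e(u_i)\ge z+i-1$, so Lemma~\ref{lem:vandermonde} applies with $e_i=e(u_i)$. The vector $Y=(Y_{u_i})_{i\in[n]}$ can be written as
\begin{equation}\label{eq:Y}
Y=P\,(R_z,\ldots,R_{z+n-1})^T+\sum_{c\ge z+n}V_c\,r_c,
\qquad\text{where }R_c=r_c+\sum_{c'<z}\varepsilon_{c,c'}\,r_{c'}
\end{equation}
and each $\varepsilon_{c,c'}$ has negative degree. Put $R_c:=r_c$ for $z+n\le c<2B$. For every $i$, the coefficient of $q^i$ in $R_c$ equals the coefficient of $q^i$ in $r_c$, plus a function of the coefficients of $r_0,\ldots,r_{z-1}$ at indices above $i$.

\runin{Correctness} If $y=0$, the middle parties solve the open layers by themselves. Otherwise, discard the block members after one at which the maximum $y$ is attained. Now $e(u_n)=z+n-1$, so the sum over $c\ge z+n$ in \eqref{eq:Y} vanishes. The entries of $P^{-1}$ have degree at most $0$, so the set can compute the $\lfloor R_c\rfloor$ for $z\le c<z+n$ as the polynomial parts of the entries of $P^{-1}\lfloor Y\rfloor$. This range includes $z\le c<B$, because $n\ge y$.

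The set solves the open layers from the top down. When it reaches layer $i$, it knows all virtual shares in higher layers, so it can extract $v_{c,i}$ from $\lfloor R_c\rfloor$ for $z\le c<B$. These $y$ shares and its $x$ middle shares determine layer $i$.

\runin{Privacy} By \eqref{eq:Y}, the shares of $A$ are a function of the keys given outright, its middle shares, and the series $R_c$ for $z\le c<2B$. The keys given outright have $j\ge\mu(A)$. Reveal the rest one index at a time, for $i=L-1,L-2,\ldots$, showing at index $i$ the coefficients of $q^i$ and the middle shares of layer $i$.

What is revealed at the open indices depends only on the open layers and on independent noise. Consider any later index $i$, and condition on all randomness at higher indices. If $i\ge0$, the revealed vector is a fixed translate of a vector consisting of $x+y$ Shamir shares, fewer than the threshold, and some independent uniform symbols. If $i<0$, it is a fixed translate of independent uniform symbols. In both cases it is uniform, whatever the keys. We obtain the following.

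\begin{lemma}\label{lem:block}
In the above linear scheme, each party in $(m,M+B]$ receives at most $(m+1)b+2B^2$ symbols of $\F$. For every set $A$, the distribution of its shares depends only on the keys $K_j$ with $j\ge\mu(A)$. If $A$ meets $(M,M+B]$, its shares determine these keys.
\end{lemma}

The point is that the overhead $2B^2$ is paid once for all $m+1$ keys.

\section{Share Reduction Machinery}\label{sec:reduction}
To use Lemma~\ref{lem:block} we need short keys $K_0,\ldots,K_m$ that stand in for the first $m$ parties. A set with $j$ members in $[m]$ should recover the secret from $K_j,\ldots,K_m$, and should learn nothing from $K_{j+1},\ldots,K_m$. We build such keys in steps.

\runin{Step 1} A \textit{handover} from $m$ to $M>m$ turns keys $K_0,\ldots,K_m$ into keys $K'_0,\ldots,K'_M$. Each $K_j$ is shared independently by Shamir's scheme with threshold $M+1-j$, among the parties $(m,M]$ and virtual parties $0,\ldots,M$. The new key $K'_i$ is the list of all shares of virtual party $i$.

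\begin{lemma}\label{lem:handover}
Let $0\le\mu\le M+1$. The shares of $x$ parties from $(m,M]$, together with the keys $K'_i$ for $i\ge\mu$, determine the keys $K_j$ with $j\ge\mu-x$. Their joint distribution depends on no other $K_j$.
\end{lemma}
\begin{proof}
They comprise $x+M+1-\mu$ shares of each $K_j$. This reaches the threshold $M+1-j$ exactly when $j\ge\mu-x$.
\end{proof}

\noindent\textbf{Step 2:} Fix an integer $g\ge2$. We arrange handovers in a tree whose nodes are $0$ and the powers $2^i$ for $i\ge0$. The root $0$ has a single key $K_0$, one bit of the secret. For $i<g$, the parent of $2^i$ is the root. For $i\ge g$, its parent is $2^p$, where $p$ is the largest of $1,g,g^2,\ldots$ with $p\le i/g$. Thus $gp\le i<g^2p$. The node $2^i$ obtains its keys by a handover from its parent, over the field with $2^{i+2}$ elements.

\runin{Step 3} For each node $m=2^i$, cut $(m,2m]$ into blocks of length $B=2^{\lceil2i/3\rceil}$. For each block, apply Lemma~\ref{lem:block} to the keys of node $m$, again over the field with $2^{i+2}$ elements. If $k_1=1$, also give the secret to party $1$.

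\medskip\noindent All handovers and blocks use independent randomness, and all are $\F_2$-linear. Unlike our other schemes, this one uses the thresholds up to time $2t$ when serving party $t$.

\runin{Correctness} Let $A$ be qualified, and choose $t\in A$ with $|A\cap[t]|\ge k_t$. The case $t=1$ is trivial. Otherwise $t$ lies in a block attached to some node $m$, and for this block $\mu(A)\le|A\cap[m]|$. By Lemma~\ref{lem:block}, $A$ learns the keys of node $m$ with index at least $|A\cap[m]|$. By Lemma~\ref{lem:handover}, it then learns the keys of the parent $m'$ with index at least $|A\cap[m']|$. Continuing to the root, it learns $K_0$.

\runin{Privacy} Let $A$ be unqualified. We claim that for each node $m$, the shares that $A$ receives from all blocks and handovers below $m$ can be sampled from the keys of node $m$ with index greater than $|A\cap[m]|$. There are no such shares when $A\subseteq[m]$, so we may use downward induction on $m$.

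For a block attached to $m$, we have $\mu(A)>|A\cap[m]|$ because $A$ is unqualified, and Lemma~\ref{lem:block} applies. For a child $M$ of $m$, the shares below $M$ can be sampled from its keys with index at least $|A\cap[M]|+1$, by induction. By Lemma~\ref{lem:handover} with $x=|A\cap(m,M]|$, those keys and the handover shares of $A$ can be sampled jointly from the keys of node $m$ with index at least $|A\cap[m]|+1$. The blocks and children are independent given the keys of node $m$, so the claim follows. The root has no key of positive index, so the shares of $A$ are independent of the secret.

\runin{Share size bounds} Let $\beta(m)$ be the bit length of a key at node $m$. If $2^i$ has parent $m$, then a new key and a real party's share in that handover each take at most $(m+1)(i+2)\beta(m)$ bits. The exponent shrinks by a factor of at least $g$ from child to parent, so
\[
\log\beta(2^i)\le\frac{i}{g-1}+\mathcal{O}(\log^2(i+2)),
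\qquad\text{that is,}\qquad\beta(m)\le m^{1/(g-1)+o(1)} .
\]
Party $t$ takes part in a handover from $2^p$ to $2^i$ only if $2^p<t$, and then $i<g^2\log t$. So it is in $\mathcal{O}_g(\log(t+1))$ handovers, which cost it $t^{1+1/(g-1)+o(1)}$ bits in total. If $t\in(m,2m]$, it is also in at most $m/B$ block schemes, which cost it
\[
\frac mB\Big((m+1)\beta(m)+2B^2\Big)\log(4m)\le t^{4/3+1/(g-1)+o(1)}
\]
bits. Choosing $g$ with $1/(g-1)<\epsilon$ and sharing the $\ell$ bits of the secret independently proves Theorem~\ref{thm:fixed}(b).

\end{document}
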